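# A short proof of the classification of fully dualizable linear categories, over any ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanich proved that, over a G-ring, every fully dualizable cocomplete linear category is the category of twisted modules over a finite étale algebra. We give a short proof that works over every commutative ring. Smoothness attaches a non-unital algebra to the category. Properness makes every element of this algebra integral over the base. Hensel's lemma then produces a compact projective generator étale locally. The same argument applies over connective ring spectra and with graded coefficients.

## 1. Introduction

Let $R$ be a commutative ring. Let $\mathrm{LinCat}_R$ be the symmetric monoidal 2-category of cocomplete $R$-linear categories and cocontinuous (colimit-preserving) $R$-linear functors. Its tensor product is written $\boxtimes$, and its unit is $\mathrm{Mod}_R$. An object is *fully dualizable* if it is dualizable and its evaluation and coevaluation have cocontinuous right adjoints. For a $\mathbb G_m$-gerbe $\mathcal G$ on an affine scheme $\operatorname{Spec}Z$, write $\mathrm{Mod}_{Z,\mathcal G}$ for the category of $\mathcal G$-twisted quasi-coherent sheaves.

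**Theorem A.** *Let $R$ be any commutative ring and let $\mathcal C\in\mathrm{LinCat}_R$ be fully dualizable. Then the centre $Z=\mathrm{Nat}(\mathrm{id}_{\mathcal C},\mathrm{id}_{\mathcal C})$ is a finite étale $R$-algebra, and there is an $R$-linear equivalence $\mathcal C\simeq\mathrm{Mod}_{Z,\mathcal G}$ for some $\mathbb G_m$-gerbe $\mathcal G$ on $\operatorname{Spec}Z$.*

**Corollary B.** *The invertible objects of $\mathrm{LinCat}_R$ are the categories $\mathrm{Mod}_{R,\mathcal G}$. Their equivalence classes form the group $H^2_{\text{ét}}(\operatorname{Spec}R,\mathbb G_m)$.*

### Previous results

Stefanich proved these statements when $R$ is a G-ring [St, Theorems 1.0.1 and 1.0.2]. He also proved them for arbitrary $R$ when $\mathcal C$ and its dual are compactly generated [St, §5.5]. Earlier results assumed generators from the outset: see [BDSV] over a field, and [To], [AnG] and [SAG, §11.5] for invertible derived categories. Categories that are merely dualizable have since been characterized in [Ka] and [LLS].

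The only proof of the classification that I know is Stefanich's. It has five stages.

1. Dualizable categories are shown to be presentable, and then Grothendieck abelian with exact products.
2. Fields are treated using spectral categories and self-injective regular rings.
3. Generators are deformed over Artinian rings.
4. Complete local rings are treated using derived completion and the Gabriel–Popescu theorem.
5. G-rings are reached through Popescu's smoothing theorem and a theorem on filtered colimits of compactly assembled categories.

### What is new

The proof below uses none of these stages, and it removes both the G-ring and the compact generation hypotheses. We never need to know in advance that $\mathcal C$ is abelian or presentable.

The key point is Lemma 3. A certain non-unital algebra $A$ acts on an object of $\mathcal C$, and each set $aAb$ lies in a finitely generated $R$-module. By Cayley–Hamilton, every element of $A$ satisfies a monic polynomial. Lifting a generator from a residue field then reduces to lifting one idempotent in a ring $R[t]/(p)$.

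Sections 2–5 contain the whole proof. Section 6, which is not needed for Theorem A, treats coefficients and ring spectra. Stefanich's separate theorem on stable categories [St, Theorem 1.0.7] is not addressed.

### Credit

No result of [St] is used. Lemma 1 is a version of [St, Lemma 4.2.2], proved here directly, and Step 1 of Proposition 6 is related to [St, Lemma 4.2.3]. The idea of seeking idempotents in a non-unital algebra over a Henselian base comes from Taylor's bigger Brauer group [Ta]. Lemma 3 is an elementary form of the principle that functors with cocontinuous right adjoints preserve compact morphisms; see, for example, [Ra].

## 2. Conventions and standard facts

Fix a fully dualizable $\mathcal C$. An object $P$ is *compact projective* if $\mathrm{Hom}(P,-)\colon\mathcal C\to\mathrm{Mod}_R$ is cocontinuous. Cocontinuous linear functors commute with $M\otimes-$ for every $R$-module $M$.

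Let $\mathcal E$ be the category of cocontinuous linear endofunctors of $\mathcal C$. The dual $\mathcal C^\vee$ is the category of cocontinuous linear functors $\mathcal C\to\mathrm{Mod}_R$. Duality gives an equivalence $\mathcal C^\vee\boxtimes\mathcal C\simeq\mathcal E$, under which
$$(F\boxtimes X)(Y)=F(Y)\otimes X .$$
By the universal property of $\boxtimes$, these objects generate $\mathcal E$ under colimits. The coevaluation is $M\mapsto M\otimes\mathrm{id}$. The evaluation is a functor $\mathrm{tr}\colon\mathcal E\to\mathrm{Mod}_R$ with $\mathrm{tr}(F\boxtimes X)=F(X)$, naturally in $F$ and $X$. Full dualizability therefore amounts to smoothness and properness:

* **(Sm)** The functor $\mathrm{Nat}(\mathrm{id},-)\colon\mathcal E\to\mathrm{Mod}_R$ is cocontinuous.
* **(Pr)** The functor $\mathrm{tr}$ has a cocontinuous right adjoint $\omega$.

For a commutative $R$-algebra $S$, the base change $\mathcal C_S=\mathrm{Mod}_S\boxtimes\mathcal C$ is the category of $S$-modules in $\mathcal C$. Base change is a symmetric monoidal 2-functor, so $\mathcal C_S$ is fully dualizable over $S$. We have $F_S(X_S)=S\otimes F(X)$. By (Sm), the centre of $\mathcal C_S$ is
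$$Z_S=\mathrm{Nat}(\mathrm{id},S\otimes\mathrm{id})=S\otimes Z .$$

Beyond elementary algebra and Morita theory, Theorem A uses two classical facts.

* **Descent.** Modules, and the property of being finite étale, satisfy faithfully flat descent.
* **Separable algebras** ([AuG]; [KO, Chapter III]). Let $B$ be an $S$-algebra that is finitely generated projective over $S$ and *separable*, meaning projective over $B\otimes_SB^{\mathrm{op}}$. Then its centre is finite étale over $S$, and $B$ becomes a matrix algebra after a faithfully flat étale extension of its centre.

## 3. An integral algebra attached to $\mathcal C$

**Lemma 1.** *There are $F\in\mathcal C^\vee$, $X\in\mathcal C$, and natural transformations*
$$\mathrm{id}\xrightarrow{\ s\ }T:=F\boxtimes X\xrightarrow{\ r\ }\mathrm{id},\qquad rs=1 .$$

*Proof.* Call a map $\mathrm{id}\to G$ in $\mathcal E$ *elementary* if it factors through some $F\boxtimes X$. A finite sum of elementary maps is elementary, since it factors through $(\bigoplus F_i)\boxtimes(\bigoplus X_i)$.

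Consider the objects $G$ for which every map $\mathrm{id}\to G$ is elementary. They include all $F\boxtimes X$, and by (Sm) they are closed under colimits. So they include $G=\mathrm{id}$. ∎

Fix such data. Each $y\in F(Y)$ gives a morphism
$$\hat y=r_Y\circ(y\otimes X)\colon X\to Y,$$
which depends linearly on $y$. Naturality of $r$ gives
$$\widehat{F(f)(y)}=f\hat y\qquad\text{for } f\colon Y\to Y'. \tag{1}$$

Put $A=F(X)$. For $y\in F(Y)$ and $a\in A$, define $ya=F(\hat y)(a)\in F(Y)$. By (1) we have $\widehat{ya}=\hat y\hat a$, and hence $(ya)b=y(ab)$. Thus $A$ is an associative $R$-algebra, possibly without unit, and $a\mapsto\hat a$ is a homomorphism $A\to\mathrm{End}(X)$. The construction commutes with base change.

**Lemma 2.** *If $e\in A$ and $\hat e$ is idempotent, then the image $P$ of $\hat e$ is compact projective.*

*Proof.* Idempotents split in $\mathcal C$ because it is cocomplete. Consider the natural maps
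$$\mathrm{Hom}(X,Y)\to F(Y)\to\mathrm{Hom}(X,Y),\qquad f\mapsto F(f)(e),\quad y\mapsto\hat y .$$
By (1), their composite is $f\mapsto f\hat e$. So $\mathrm{Hom}(P,-)$ is a retract of the cocontinuous functor $F$. ∎

**Lemma 3.** *For $a,b\in A$, the set $aAb$ lies in a finitely generated $R$-submodule of $A$.*

*Proof.* Define a cocontinuous functor $\Phi\colon\mathcal E\to\mathrm{Mod}_R$ by $\Phi(G)=F(G(X))$. We have $T\circ G\circ T=\Phi(G)\otimes T$. Applying $r$ to both outer factors gives $\Phi(G)\otimes T\to G$, that is, a map
$$\theta\colon\Phi(G)\to\mathrm{Nat}(T,G),$$
natural in $G$. Explicitly, $\theta(w)_Y\circ(y\otimes X)=G(\hat y)\,\hat w$ for $y\in F(Y)$.

Take $G=T$ and $w=F(b\otimes X)(a)\in F(A\otimes X)=\Phi(T)$. By (1), $\hat w=(b\otimes X)\hat a$, so $T(\hat y)\hat w=(yb\otimes X)\hat a$. Thus
$$\theta(w)=\rho_b\boxtimes\hat a ,$$
where $\rho_b\colon F\to F$ is $y\mapsto yb$. Hence the endomorphism $\mathrm{tr}\,\theta(w)$ of $\mathrm{tr}\,T=A$ is $x\mapsto axb$.

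Let $u\colon T\to\omega(A)$ be the unit of the adjunction in (Pr). The functor $\Phi\omega$ preserves filtered colimits. So $\Phi(u)(w)\in\Phi\omega(A)$ comes from $\Phi\omega(M)$ for some finitely generated submodule $M\subseteq A$. By naturality of $\theta$, the map
$$u\circ\theta(w)=\theta\bigl(\Phi(u)(w)\bigr)\colon T\to\omega(A)$$
factors through $\omega(M)\to\omega(A)$. Its adjoint, which is $\mathrm{tr}\,\theta(w)$, therefore factors through $M$. ∎

For $f\in\mathrm{End}(X)$ and $n\in\mathrm{Nat}(\mathrm{id},T)$, put
$$\langle f,n\rangle=r\circ(F\boxtimes f)\circ n\in Z .$$
This pairing is bilinear and commutes with base change. For $z\in Z$ we have $F(Y)\otimes z_X=z_{T(Y)}$, and so $\langle z_Xf,n\rangle=z\langle f,n\rangle$.

**Lemma 4.**

(a) *Every $c\in A$ is a root of a monic polynomial in $R[t]$ with zero constant term.*

(b) *There are finitely many $a_i\in A$ and $n_i\in\mathrm{Nat}(\mathrm{id},T)$ with $\sum_i\langle\hat a_i,n_i\rangle=1$.*

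(c) *The commutative $R$-algebra $Z$ is finitely generated as a module.*

*Proof.* (a) By Lemma 3, some finitely generated submodule $M\subseteq A$ contains $c$ and $cAc$. Then $x\mapsto cxc$ is an endomorphism of $M$. By Cayley–Hamilton it satisfies a monic polynomial $\chi$. Evaluating at $c\in M$ shows that $c$ is a root of $t\,\chi(t^2)$.

(b) The maps $\hat a\colon X\to X$ are jointly epimorphic, because $r_X\colon A\otimes X\to X$ is a split epimorphism. The functor $Y\mapsto\mathrm{Nat}(\mathrm{id},F\boxtimes Y)$ is cocontinuous by (Sm). Hence every element of $\mathrm{Nat}(\mathrm{id},T)$ is a finite sum of terms $(F\boxtimes\hat a)\,n$. Applying this three times gives
$$s=\sum_i(F\boxtimes\hat a_i)\,n_i,\qquad a_i=b_ix_ib_i',\qquad b_i,x_i,b_i'\in A .$$
Now compose with $r$.

(c) Keep this notation. Every $z\in Z$ equals $\sum_i\langle z_X\hat a_i,n_i\rangle$. Since $z_X$ is central in $\mathrm{End}(X)$, (1) gives
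$$z_X\hat a_i=\widehat{b_i\,x_i'\,b_i'},\qquad x_i'=F(z_X)(x_i).$$
So $Z$ is the sum of the images of the modules $b_iAb_i'$ under the linear maps $A\to Z$, $a\mapsto\langle\hat a,n_i\rangle$. By Lemma 3, we may enlarge each $b_iAb_i'$ to a finitely generated submodule of $A$. ∎

## 4. Local generators

We use the following form of Hensel's lemma.

**Lemma 5.** *Let $p\in R[t]$ be monic with $p(0)=p(1)=0$. Every homomorphism from $R$ to a field $k$ factors through an étale $R$-algebra $S$ for which there is $q\in S[t]$ with*
$$q(0)=0,\qquad q(1)=1,\qquad p\mid q^2-q .$$

*Proof.* For $q$ of degree less than $\deg p$, these conditions are finitely many polynomial equations in its coefficients. Let $S$ be the finitely presented $R$-algebra that they define.

Idempotents in commutative rings lift uniquely modulo nilpotent ideals. Applied to the idempotent $q \bmod p$, and to its values $q(0)$ and $q(1)$, this shows that $S$ is formally étale. So $S$ is étale.

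Over $k$, write $p=t^mh$ with $h(0)\ne0$. Then $m\geq1$ and $h(1)=0$. The Chinese remainder theorem gives $q$ with $q\equiv0\pmod{t^m}$ and $q\equiv1\pmod h$. This defines $S\to k$. ∎

**Proposition 6.** *Let $\mathfrak p$ be a prime of $R$ with residue field $k$. Then $R\to k$ factors through an étale $R$-algebra $S$ such that $\mathcal C_S$ is $S$-linearly equivalent to the category $\mathrm{Mod}_B$ of right modules over an $S$-algebra $B$.*

*Proof.* Take $a_i$ and $n_i$ as in Lemma 4(b).

**Step 1: the fibre.** Work in $\mathcal C_k$, omitting subscripts. For every $f\in\mathrm{End}(X)$ there is $g$ with $fgf=f$. Indeed, $F(f)$ is a map of vector spaces, so $F(f)\,h\,F(f)=F(f)$ for some linear map $h$. Put $g=r_X(h\otimes X)s_X$. Naturality of $r$ and $s$ gives
$$fgf=r_X\bigl(F(f)\,h\,F(f)\otimes X\bigr)s_X=r_X\bigl(F(f)\otimes X\bigr)s_X=f .$$

Choose such a $g_i$ for $f=\hat a_i$, and put $c_i=F(g_i)(a_i)\in k\otimes A$. By (1), $\hat c_i=g_i\hat a_i$. Hence
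$$\hat a_i\hat c_i=\hat a_i\quad\text{in }\mathrm{End}(X_k). \tag{2}$$

**Step 2: idempotents.** After inverting one element of $R\setminus\mathfrak p$, we may lift the $c_i$ to elements of $A$, again written $c_i$. By Lemma 4(a), they are all roots of one monic polynomial $p$ with $p(0)=0$. Multiplying by $t-1$, we may assume $p(1)=0$.

Take $S\to k$ and $q$ from Lemma 5. The elements $e_i=q(c_i)\in S\otimes A$ are defined because $q(0)=0$, and they are idempotent because $p\mid q^2-q$. By Lemma 2,
$$P=\bigoplus_i\operatorname{im}\hat e_i$$
is compact projective in $\mathcal C_S$. By (2),
$$\hat a_i\hat e_i=q(1)\,\hat a_i=\hat a_i\quad\text{in }\mathrm{End}(X_k). \tag{3}$$

**Step 3: Nakayama's lemma.** Put $z=\sum_i\langle\hat a_i\hat e_i,n_i\rangle\in Z_S$. By (3), its image in $Z_k$ is $1$. So the $S$-module $Z_S/zZ_S$, which is finitely generated by Lemma 4(c), vanishes after tensoring with $k$. After inverting an element of $S$ outside the kernel of $S\to k$, it vanishes. Thus we may assume that $z$ is a unit.

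By its definition, $z\colon\mathrm{id}\to\mathrm{id}$ factors through $F_S\boxtimes P$. Therefore every $Y\in\mathcal C_S$ is a retract of $F_S(Y)\otimes_SP$.

**Step 4: Morita theory.** Let $B=\mathrm{End}(P)$. In the adjunction
$$-\otimes_BP:\ \mathrm{Mod}_B\rightleftarrows\mathcal C_S\ :\mathrm{Hom}(P,-),$$
both functors are $S$-linear and cocontinuous. The unit is invertible at $B$, hence everywhere. The counit is invertible at $P$, hence at every $M\otimes_SP$ and at its retracts. By Step 3 it is invertible everywhere. ∎

*Remark.* If $R$ is a field, the maps $\hat c_i=g_i\hat a_i$ are already idempotent. One can take $e_i=c_i$ and $z=1$, so (Pr) is not needed. This also recovers Stefanich's result that a dualizable category over a field satisfying only (Sm) is a module category.

## 5. Proofs of Theorem A and Corollary B

*Proof of Theorem A.*

**The centre.** Take $S$, $P$ and $B$ as in Proposition 6. The Eilenberg–Watts theorem identifies the cocontinuous $S$-linear endofunctors of $\mathcal C_S$ with modules over $B\otimes_SB^{\mathrm{op}}$. Condition (Sm) for $\mathcal C_S$ then says that $B$ is separable.

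By (Pr), the functor $\mathrm{tr}$ preserves compact projective objects. The free bimodule corresponds to $\mathrm{Hom}(P,-)\boxtimes P$, whose trace is $B$. So $B$ is finitely generated projective over $S$.

The centre of $B$ is $Z_S$, which is therefore finite étale over $S$. As $\mathfrak p$ varies, the algebras $S$ cover $\operatorname{Spec}R$. By descent, $Z$ is finite étale over $R$.

**Descent for $\mathcal C$.** Since $\mathcal C$ is dualizable, $-\boxtimes\mathcal C$ is the internal Hom out of $\mathcal C^\vee$, so it preserves limits. Limits in $\mathrm{LinCat}_R$ are computed on underlying categories. Hence $U\mapsto\mathcal C_U=\mathrm{Mod}_U\boxtimes\mathcal C$ satisfies étale descent on commutative $R$-algebras, because $U\mapsto\mathrm{Mod}_U$ does.

If $U$ is a $Z$-algebra, then $Z$ acts on each object of $\mathcal C_U$ in two ways: through $U$, and as the centre of $\mathcal C$. Let $\underline{\mathcal C}(U)\subseteq\mathcal C_U$ be the full subcategory where the two actions agree. Equality of morphisms is stable under base change and can be checked locally. So $\underline{\mathcal C}$ is a stack of $\mathcal O$-linear categories on the étale site of $\operatorname{Spec}Z$, with $\underline{\mathcal C}(Z)=\mathcal C$.

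For an étale $Z_S$-algebra $U$ we have, compatibly with base change,
$$\underline{\mathcal C}(U)\simeq\mathrm{Mod}_{U\otimes_{Z_S}B}.$$
Since $B$ is étale locally a matrix algebra over $Z_S$, the stack $\underline{\mathcal C}$ is locally equivalent to the stack $\underline{\mathrm{Mod}}$ of quasi-coherent modules.

**The gerbe.** Let $\mathcal G$ be the stack of $\mathcal O$-linear equivalences $\underline{\mathcal C}\to\underline{\mathrm{Mod}}$. It has sections locally. The linear autoequivalences of $\underline{\mathrm{Mod}}$ are given by line bundles, so $\mathcal G$ is a $\mathbb G_m$-gerbe.

A $\mathcal G$-twisted module is a morphism of stacks $\mathcal G\to\underline{\mathrm{Mod}}$ that sends each automorphism $\lambda\in\mathbb G_m$ to multiplication by $\lambda$. Thus
$$Y\longmapsto\bigl(\varphi\mapsto\varphi(Y)\bigr)$$
is a morphism from $\underline{\mathcal C}$ to the stack of $\mathcal G$-twisted modules.

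Wherever $\mathcal G$ has a section $\varphi$, evaluation at $\varphi$ identifies twisted modules with modules, and our morphism becomes $\varphi$ itself. So it is locally an equivalence, and hence an equivalence. Taking global sections gives $\mathcal C\simeq\mathrm{Mod}_{Z,\mathcal G}$. ∎

*Proof of Corollary B.* If $\mathcal C$ is invertible, its evaluation and coevaluation are equivalences. So $\mathcal C$ is fully dualizable and $Z=R$. Theorem A gives $\mathcal C\simeq\mathrm{Mod}_{R,\mathcal G}$.

The converse is the standard direction. The categories $\mathrm{Mod}_{R,\mathcal G}$ are Grothendieck abelian. Tensor products of $R$-linear Grothendieck categories are Grothendieck [LRS, Theorem 5.4], and such categories satisfy étale descent [SAG, Appendix D]. The natural functor
$$\mathrm{Mod}_{R,\mathcal G}\boxtimes\mathrm{Mod}_{R,\mathcal H}\to\mathrm{Mod}_{R,\mathcal G\wedge\mathcal H}$$
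is an equivalence étale locally, so it is an equivalence. Thus $\mathcal G\mapsto\mathrm{Mod}_{R,\mathcal G}$ is a homomorphism from $H^2_{\text{ét}}(\operatorname{Spec}R,\mathbb G_m)$ onto the group of invertible categories. It is injective because $\mathcal G$ is recovered as the gerbe of local equivalences with $\underline{\mathrm{Mod}}$. ∎

## 6. Coefficients and ring spectra

We now allow a second, *spectral*, setting. There $R$ is a connective $E_\infty$-ring, categories are $\infty$-categories, and $\mathrm{Mod}$ denotes connective modules. We use the fact that, for $2\le n\le\infty$, the functor $\pi_0$ is an equivalence from étale $E_n$-algebras over $R$ to étale $\pi_0R$-algebras [HA, §7.5].

In either setting, let $\mathcal V$ be a presentably symmetric monoidal $R$-linear category generated under colimits by compact projective objects. Assume that these are exactly its dualizable objects, and that the Hom modules between them are finitely generated projective over $R$. Call a prime of $\pi_0R$, with residue field $k$, *semisimple* if the abelian category of discrete objects of $\mathcal V_k$ is semisimple.

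**Theorem C.** *Let $\mathcal C$ be a fully dualizable cocomplete $\mathcal V$-linear category. Every semisimple prime has an étale neighbourhood $S$ such that $\mathcal C_S$ is the category of modules over an algebra $B$ in $\mathcal V_S$.*

The algebra $B$ is smooth and proper, since its module category is fully dualizable.

For G-rings, [St, Theorems 5.3.1 and 5.4.1] assert the existence of an étale cover when the semisimple primes are dense. The argument there constructs a neighbourhood of each semisimple prime. Theorem C gives these neighbourhoods over any ring. They form a cover when all maximal ideals are semisimple, as happens for ordinary and graded modules. I claim nothing outside these neighbourhoods.

*Proof.* The functor $\Gamma=\pi_0\mathrm{Map}(\mathbf 1,-)$ from $\mathcal V$ to discrete $\pi_0R$-modules is cocontinuous. Repeat §§3–4 with $\mathcal V$ in place of $\mathrm{Mod}_R$. An "element" of $M\in\mathcal V$ now means an element of $\Gamma M$, and equalities of morphisms are read up to homotopy. Thus
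$$A=\Gamma F(X),\qquad\Phi(G)=\Gamma F(G(X)),\qquad Z=\pi_0\mathrm{Nat}(\mathrm{id},\mathrm{id}).$$
These are discrete modules compatible with base change. All the commutative algebra takes place over $\pi_0R$, and the resulting étale algebra lifts to $R$. The only changes are the following five.

*(i) The choice of $F$ and $X$.* Let $F_0,X_0,r_0,s_0$ be given by Lemma 1. Let $W$ range over representatives of the compact projective objects of $\mathcal V$, and put
$$F=\bigoplus_WW^\vee\otimes F_0,\qquad X=\bigoplus_WW\otimes X_0 .$$
Define $r$ to be $\mathrm{ev}_W\otimes r_0$ on the diagonal summands of $F\boxtimes X$ and zero on the others. Define $s$ by mapping $s_0$ into the diagonal summand $W=\mathbf 1$.

A map $W\to F_0(X)$ determines an element $a\in A$. The restriction of $\hat a$ to $W\otimes X_0$ is the composite
$$W\otimes X_0\to F_0(X)\otimes X_0\to X .$$
The second arrow has a section, and the objects $W$ generate $\mathcal V$ under colimits. So for any cocontinuous functor $\Lambda$ from $\mathcal C$ to discrete modules, the images of the maps $\Lambda(\hat a)$ generate $\Lambda(X)$. This is what Lemma 4(b) requires.

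*(ii) Lemma 2.* The image $P$ of a homotopy idempotent $\hat e$ is its telescope. This is a summand of $X$, with complement the telescope of $1-\hat e$. By Yoneda, the composite $\mathrm{Map}(X,-)\to\mathrm{Map}(\mathbf 1,F(-))\to\mathrm{Map}(X,-)$ is precomposition with $\hat e$. So $\mathrm{Map}(P,-)$ preserves sifted colimits.

*(iii) Lemma 3.* Define $\theta$ by applying $r$ to the outer factors of $TGT$, as before. View $X$ as a functor $\mathcal V\to\mathcal C$, so that $T=XF$. Let $\rho_b$ be the composite $F\to FXF\to F$ given by $b$ and $r$. The two copies of $r$ act on separate halves of $TTT=(XFX)(FXF)$, which gives $\theta(w)=\rho_b\boxtimes\hat a$.

Now use $\Gamma\circ\mathrm{tr}$ in place of $\mathrm{tr}$. We need only that its right adjoint preserves filtered colimits. This holds because the right adjoint $\Gamma'$ of $\Gamma$ satisfies $\mathrm{Map}(W,\Gamma'M)=\mathrm{Hom}(\Gamma W,M)$, and $\Gamma W$ is finitely presented.

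*(iv) Step 1.* In a semisimple abelian category, every morphism $f$ has an $h$ with $fhf=f$. In the spectral setting, the Hom modules between compact projectives of $\mathcal V_k$ are discrete. So $\mathcal V_k$ is the connective derived category of its semisimple heart. Its homotopy category consists of nonnegatively graded objects of the heart, and is again semisimple.

*(v) Step 4.* Use the $\mathcal V_S$-valued Hom, which is characterized by
$$\mathrm{Map}(W,\mathrm{Hom}(P,Y))=\mathrm{Map}(P,W^\vee\otimes Y)$$
for compact projective $W$. This formula shows that $\mathrm{Hom}(P,-)$ preserves sifted colimits, finite sums and tensoring with such $W$. It is therefore cocontinuous and $\mathcal V_S$-linear, and the argument of Step 4 applies. ∎

Finally, we remove the G-ring hypothesis from [St, Theorem 1.0.5].

**Theorem D.** *Let $R$ be any connective $E_\infty$-ring. Every fully dualizable cocomplete $R$-linear $\infty$-category is the twist, by a $\mathrm{GL}_1$-gerbe, of the category of connective modules over a finite étale $R$-algebra.*

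*Proof.* Theorem C with $\mathcal V=\mathrm{Mod}_R$ gives $\mathcal C_S\simeq\mathrm{Mod}_B$ on an étale cover. As in §5, $B$ is finitely generated projective over $S$, and it is a retract of the bimodule $B^e=B\otimes_SB^{\mathrm{op}}$. Thus $\pi_0B$ is separable and finitely generated projective over $\pi_0S$.

Let $Z$ now be the connective $E_2$-algebra of endomorphisms of $\mathrm{id}_{\mathcal C}$. Then $Z_S=\mathrm{Hom}_{B^e}(B,B)$ is a retract of $B$, so it is flat over $S$. Its $\pi_0$ is the centre of $\pi_0B$, which is finite étale over $\pi_0S$. Hence $Z$ is finite étale over $R$, and so is canonically an $E_\infty$-algebra. The colimit closure of the compact projective object $\mathrm{id}$ in $\mathcal E$ is the monoidal category $\mathrm{Mod}_Z$. This makes $\mathcal C$ a $Z$-linear category.

For $U$ étale over $Z$, put $\underline{\mathcal C}(U)=\mathrm{Mod}_U\boxtimes_Z\mathcal C$. Since $Z$ is a direct factor of $Z\otimes_RZ$, this is naturally a direct factor of $\mathrm{Mod}_U\boxtimes_R\mathcal C$. The latter is an étale sheaf by dualizability, as in §5. So $\underline{\mathcal C}$ is a sheaf.

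Choose a faithfully flat étale $Z_S$-algebra $U$ that splits $\pi_0B$. Then $U\otimes_{Z_S}B$ is flat over $U$, and its $\pi_0$ is a matrix algebra over $\pi_0U$. A rank-one idempotent cuts out a compact projective generator of $\underline{\mathcal C}(U)$ with endomorphism algebra $U$.

Thus $\underline{\mathcal C}$ is locally equivalent to $\underline{\mathrm{Mod}}$, whose sheaf of linear autoequivalences is $B\mathrm{GL}_1$. It is therefore the twist of $\underline{\mathrm{Mod}}$ by a $\mathrm{GL}_1$-gerbe, and $\mathcal C$ is its category of global sections. ∎
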